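# Dictionary Identification – Spurious Local Minima of the $\ell_1$-Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning a dictionary by $\ell_1$-minimisation is a nonconvex problem, usually attacked by descent. Gribonval and Schnass proved that an incoherent basis generating Bernoulli-Gaussian data is a local minimum of the criterion, and put forward the hypothesis that it is the only one. We show that this hypothesis is false at every sparsity level $p\in(0,1)$. For every sufficiently incoherent basis of $\mathbb R^K$, orthonormal bases included, and $N\ge CK$ training samples, the criterion has with high probability $e^{\Omega(K\log K)}$ inequivalent spurious local minima. They appear from $K=7$ if $p\ge2/5$, from $K=13$ if $p\le1/9$, and from $K=2^{20}$ for all $p$. They persist with infinitely many samples, and in high dimension their atoms can be almost orthogonal to all the true ones. We also obtain $e^{\Omega(K\log K)}$ spurious minima for every incoherent overcomplete dictionary, in the sparsity range where it is known to be locally identifiable. The constructions use a projective plane and weighing matrices, including a family built from Reed-Muller codes. One of them proves a conjecture of Frerix and Bruna on the $\ell_1$-norm over the orthogonal group.

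**Keywords:** $\ell_1$-minimisation, dictionary learning, dictionary identification, nonconvex optimisation, spurious local minima, weighing matrices, projective planes.

## I. Introduction

Sparse representations are only as good as the dictionary on which they rely, and for new data classes this dictionary has to be learned. Since the work of Olshausen and Field [2] and of Zibulevsky and Pearlmutter [3], a standard principle has been to look for the dictionary in which the training signals have the smallest $\ell_1$-norm. The criterion is not convex, so what a descent algorithm returns depends on its local minima.

Gribonval and Schnass [1] asked two questions about data generated by a dictionary $\Phi_0$. Is $\Phi_0$ a local minimum? Is it the only one, up to the order and signs of the atoms? They answered the first positively for incoherent bases and Bernoulli-Gaussian coefficients. On the strength of experiments in the plane they proposed a positive answer to the second, which would make any reasonable descent method an identification algorithm. We call this the *uniqueness hypothesis*.

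The first question is now well understood, for bases [5], for overcomplete dictionaries [4] and in the presence of noise [6]. On the second, much of the evidence has been favourable. Wang, Wu and Yu [7] proved that a reference basis is the only *sharp* local minimum, that is, the only one from which the expected cost grows linearly in every direction. Hu and Huang [8] obtained global identifiability under a volume normalisation. Formulations which look for one atom at a time can be solved by descent [9], [10]. For the $\ell_4$-criterion over orthogonal matrices [11], Jin [12] recently showed that the entrywise $\ell_4$-norm has no spurious local maximum.

In the other direction, [7] contains an example where the reference is a local but not a global minimum. Frerix and Bruna [13] conjectured that the entrywise $\ell_1$-norm has spurious local minima on the orthogonal group. In phase retrieval, sampling can create spurious minima of a nonsmooth cost whose expectation has none [14]. To our knowledge the uniqueness hypothesis has remained open, even for an orthonormal basis and infinitely many samples.

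**Main results.** After fixing the setting in Section II, we give in Section III two ways of certifying a spurious local minimum of the expected cost. Section IV supplies examples which together cover all sparsity levels. In Section V we deduce the following.

- *Bases* (Theorem V.1). The uniqueness hypothesis fails for every $p$, for every sufficiently incoherent basis of large enough dimension, and for every sample size $N\ge CK$. The number of spurious minima is superexponential in $K$.
- *Overcomplete dictionaries* (Theorem V.2). Superexponentially many spurious minima also exist, with polynomially many samples, for every dictionary of coherence $\mu$ and every sparsity $s\le c\min(1/\mu,K)$. Up to the constant, this is the range in which local identifiability was proved in [4]. The result extends to the penalised least squares criterion with a small penalty and small noise.

The mechanism is the one which makes $\Phi_0$ a local minimum. If each coefficient in a wrong basis mixes only a few true coefficients, it still vanishes with positive probability, and destroying these zeros has a first order cost. The perturbations which preserve them are too few to contain an approximate rotation, so they have a positive second order cost.

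## II. Setting

### A. The Criterion

Let $\mathcal D$ be the set of $d\times K$ matrices with unit columns, called atoms. For a $d\times N$ matrix $Y$ of training signals, the cost of $\Phi\in\mathcal D$ is
$$
\mathcal C_1(\Phi|Y):=\min\{\|X\|_1:\ \Phi X=Y\},
$$
with value $+\infty$ if there is no such $X$. This is a lower semicontinuous function of $\Phi$. Two dictionaries are *equivalent* if they differ by the order and signs of their atoms $\varphi_k$. We measure coherence by
$$
\mu(\Phi):=\max_{k\ne l}|\langle\varphi_k,\varphi_l\rangle|,\qquad
\mu_2(\Phi):=\max_k\Big(\sum_{l\ne k}\langle\varphi_k,\varphi_l\rangle^2\Big)^{1/2}.
$$
Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\mathbf 1$ is a vector of ones and $J=\mathbf 1\mathbf 1^\top$.

### B. The Coefficient Models

The data are $Y=\Phi_0X_0$. The columns of $X_0$ are independent copies of a vector $x$ with independent standard Gaussian entries on a random support $S$. In the *Bernoulli-Gaussian model* of [1], each index belongs to $S$ independently with probability $p$. In the *$s$-sparse model* of [4], $S$ is a uniformly chosen set of $s$ indices.

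### C. Traps

We will establish slightly more than the existence of local minima. A compact set $\mathcal T\subset\mathcal D$ is a *trap* if the minimum of the cost over $\mathcal T$ is strictly smaller than its minimum over the boundary of $\mathcal T$. A trap contains a local minimum. A continuous path of non-increasing cost which starts in $\mathcal T$ below the boundary level never leaves it.

A trap is *spurious* if the cost exceeds that of $\Phi_0$ at all its points. Two traps are *inequivalent* if no dictionary in one is equivalent to a dictionary in the other.

Our traps are indexed by the partitions of $K$ atoms into $q=\lfloor K/n\rfloor$ blocks of size $n$ and $K-nq$ singletons. For fixed $n$, their number is
$$
\Pi_n(K):=\frac{K!}{(n!)^q\,q!\,(K-nq)!}=\exp\Big(\big(1-\tfrac1n\big)K\log K-O(K)\Big).
$$

## III. Local Minima

### A. Basic Notations

Let $K=d$. Every basis in $\mathcal D$ is obtained by normalising the columns of $\Phi_0A^{-1}$, for an invertible matrix $A$ which is unique up to positive scaling of its rows $a_k$. Its cost is
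$$
\mathcal C_1(\Phi|Y)=\sum_k\|a_kX_0\|_1\,\|\Phi_0A^{-1}e_k\|. \tag{1}
$$
If $\Phi_0$ is orthonormal and $X_0$ is Bernoulli-Gaussian, the expectation of (1) is $Np\sqrt{2/\pi}$ times
$$
F_p(A):=\sum_kf_p(a_k)\,\|A^{-1}e_k\|,\qquad f_p(a):=\frac1p\,\mathbb E\|a_S\|.
$$
We also allow the limit $p=0$, where $f_0(a)=\|a\|_1$.

The function $f_p$ is a norm, invariant under permutations and sign changes. Since $\|a_S\|\ge\|a_S\|^2/\|a\|$, we have $f_p(a)\ge\|a\|$, with equality only if $a$ has at most one nonzero entry. As $\|a_k\|\|A^{-1}e_k\|\ge1$, it follows that $F_p\ge K$, with equality exactly at the bases equivalent to $\Phi_0$.

If $a$ has at most $w$ nonzero entries and $\delta$ is supported elsewhere, considering the event that $S$ misses the support of $a$ gives
$$
f_p(a+\delta)\ge f_p(a)+(1-p)^wf_p(\delta). \tag{2}
$$

Let $A_*$ be an invertible $n\times n$ matrix, $n>1$, whose support is a connected bipartite graph. We remove the scaling ambiguity by restricting to the *slice* of matrices
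$$
A=A_*+\Delta+\Delta'. \tag{3}
$$
Here $\Delta$ is carried by the support of $A_*$, each row of $\Delta$ is orthogonal to the same row of $A_*$, and $\Delta'$ vanishes on the support of $A_*$. We call $A_*$ a *stable block* for $p$ if it is a strict local minimum of $F_p$ on this slice. Any stable block is a counterexample to uniqueness for the expected cost.

**Remark III.1.** There is no stable block with $n=2$, which explains the experiments of [1]. For unit rows at angles $\alpha,\beta$,
$$
F_p=\frac{h(\alpha)+h(\beta)}{|\sin(\beta-\alpha)|},\qquad h=p+(1-p)(|\cos|+|\sin|).
$$
If neither row lies on an axis, $F_p$ is strictly concave along a joint rotation. If one does, $F_p$ decreases as the other moves towards the second axis.

### B. A Sufficient Condition for Weighing Matrices

A *weighing matrix* of weight $w$ is a matrix $W\in\{0,\pm1\}^{n\times n}$ with $WW^\top=wI$. We call it *thin* if any two rows have either zero or two nonzero positions in common.

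The *opposition graph* of a thin $W$ has the nonzero positions of $W$ as vertices. Two positions $(k,i)$ and $(l,j)$, with $k\neq l$ and $i\neq j$, are adjacent if $(k,j)$ and $(l,i)$ are also nonzero positions. This graph is $(w-1)$-regular. With $\lambda_2$ its second largest eigenvalue, we define the *rigidity*
$$
\rho(W):=\frac{w-1-\lambda_2}{w}.
$$
The coefficient model enters through one number. For $M'\sim\mathrm{Bin}(w-1,p)$, let
$$
Q(w,p):=\frac{\mathbb E(1+M')^{-3/2}}{\mathbb E(1+M')^{-1/2}},\qquad
\kappa(w,p):=\frac{wQ(w,p)-1}{w-1}.
$$

**Theorem III.1.** *Let $W$ be a thin weighing matrix of weight $w\ge2$ and let $0<p<1$. If $\kappa(w,p)<2\rho(W)$, then $W/\sqrt w$ is a stable block. Moreover, $\kappa(w,p)$ is non-increasing in $p$, and*
$$
\kappa(w,p)\le\sqrt{\frac{2(1+pw)}{(pw)^3}}. \tag{4}
$$

### C. A Block for Very Sparse Data

As $p\to0$ we have $\kappa\to1$, and Theorem III.1 would require $\rho\geq1/2$. For this range we use a matrix which is orthogonal, up to scale, in all directions but one.

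**Theorem III.2.** *The $13\times13$ line-point incidence matrix $L$ of the projective plane of order three is a stable block for every $p\in[0,1/9]$.*

In coordinates given by the true atoms, the spurious atom attached to a line equals $3/\sqrt{45}$ on its four points and $-1/\sqrt{45}$ on the nine others. At $p=0$ this basis costs $\sqrt5$ times as much as the true one. Both theorems are proved in Appendix A.

## IV. Geometric Constructions

### A. The Complement of the Fano Plane

Let $W_7$ be the classical circulant weighing matrix with first row $(-1,1,1,0,1,0,0)$. It is thin, of weight four. Write $(k;a)$ for the position $(k,k+a)$, where $k\in\mathbb Z_7$ and $a\in\{0,1,2,4\}$. The opposition graph has the edges
$$
(k;a)\sim(k+a;a)\ \ (a\neq0),\qquad (k;2)\sim(k+1;0),\qquad(k;4)\sim(k+2;0),\qquad(k;1)\sim(k+4;0).
$$
This is the Coxeter graph. At a seventh root of unity $\omega$, its $4\times4$ Fourier block has characteristic polynomial $\lambda g(\lambda)-g'(\lambda)$, where $g(\lambda)=\prod_{a\in\{1,2,4\}}(\lambda-\omega^a-\omega^{-a})$. This polynomial equals
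$$
(\lambda-3)(\lambda+1)(\lambda-2)^2\ \ \text{if }\omega=1,\qquad
(\lambda-2)(\lambda+1)(\lambda^2+2\lambda-1)\ \ \text{otherwise}.
$$
Hence $\lambda_2=2$ and $\rho(W_7)=1/4$. Since $Q(4,2/5)=0.600\ldots<5/8$, we have $\kappa(4,p)<1/2$ for all $p\ge2/5$.

### B. Twisted Quotients of the Cube

For the remaining values of $p$ we need larger weights, with rigidity much larger than $1/w$. The signed hypercube [17] and its quotients by doubly even codes [16] give weighing matrices, but these have no rigidity: the edges in each direction can be reweighted without losing orthogonality. We remove this freedom by taking a quotient which also permutes the directions.

**Theorem IV.1.** *For every $r\ge1$ there is a thin weighing matrix of weight $w=2^{2r+3}$ with $\rho\ge\sqrt{2/w}$. For $r=1$ its order is $2^{20}$.*

The proof is in Appendix B. For $w=32$ we have $2\rho\ge1/2$, while (4) gives $\kappa<0.46$ for $p\ge1/9$. All sparsity levels are therefore covered.

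| Range of $p$ | Stable block | Order $n(p)$ | Largest correlation with a true atom |
|---|---|---|---|
| $p\le1/9$ | projective plane | $13$ | $1/\sqrt5$ |
| $1/9<p<2/5$ | cube quotient, $r=1$ | $2^{20}$ | $1/\sqrt{32}$ |
| $p\ge2/5$ | $W_7/2$ | $7$ | $1/2$ |

More generally, (4) gives $\kappa\le2/(pw)<\rho$ for every matrix of Theorem IV.1 with $w>2/p^2$. As $w\to\infty$, the correlation $1/\sqrt w$ with the true atoms tends to zero. The cost per atom tends to $p^{-1/2}$, which by Jensen's inequality is an upper bound for every orthonormal basis. Thus spurious minima can be asymptotically as bad as the worst orthonormal basis.

### C. Other Constraints on the Dictionary

Changing the normalisation does not restore uniqueness. Up to constants, the expected cost under the volume normalisation of [8] is
$$
V_p(A):=\sum_k\log f_p(a_k)-\log|\det A|,
$$
for any invertible $\Phi_0$.

**Corollary IV.2.**

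a) *For $K\ge7$ and $0\le p<1$, the matrix $(W_7/2)\oplus I$ is a strict local minimum of $\sum_kf_p(a_k)$ on the orthogonal group.*

b) *For every $p\in(0,1)$ and all sufficiently large $K$, the function $V_p$ has a non-global local minimum which is strict up to row scaling.*

The case $p=0$ of a) proves the conjecture of Frerix and Bruna [13]. Projective planes have appeared before in the opposite problem of locally maximising the $\ell_1$-norm on the orthogonal group [15].

## V. Probabilistic Analysis

### A. Bases

We now return to finite training sets and to bases which need not be orthonormal. Let $n=n(p)$ be as in the table.

**Theorem V.1.** *For every $p\in(0,1)$ there are $c,C>0$ such that the following holds. Let $\Phi_0\in\mathcal D$ be a basis of $\mathbb R^K$ with $K\ge n$ and $\mu_2(\Phi_0)\le c$. Let $X_0$ be Bernoulli-Gaussian with $N\ge CK$ columns. Except with probability $e^{-cN}$, the cost $\mathcal C_1(\cdot|\Phi_0X_0)$ has at least $\Pi_n(K)$ pairwise inequivalent spurious traps.*

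*For every dictionary in these traps, all but at most $n-1$ atoms have absolute correlation at most $3/5$ with every atom of $\Phi_0$. The bound $3/5$ can be replaced by any $\varepsilon>0$, with $n,c,C$ then depending on $p$ and $\varepsilon$.*

In particular the theorem applies at the sample size $N\approx CK\log K$ of [1], and at every larger one. The proof is in Appendix C.

### B. Overcomplete Dictionaries

The next result has absolute constants. It therefore also covers bases whose sparsity level tends to zero with the dimension.

**Theorem V.2.** *There are absolute constants $c,C>0$ such that the following holds. Let $\Phi_0\in\mathcal D$ have $K\ge d$ atoms, and let $X_0$ follow the $s$-sparse model with*
$$
1\le s\le c\min\big(1/\mu(\Phi_0),K\big),\qquad N\ge C\,dK^3s^3\log K.
$$
*Except with probability $\exp(-cN/(K^2s^3))$, the cost $\mathcal C_1(\cdot|\Phi_0X_0)$ has at least $\Pi_{13}(K)$ pairwise inequivalent spurious traps. In each of them, all but at most $12$ atoms have absolute correlation at most $1/2$ with every atom of $\Phi_0$.*

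*The same sets are spurious traps for the penalised cost*
$$
\min_X\ \tfrac12\|Y-\Phi X\|^2+\lambda\|X\|_1,\qquad 0<\lambda\le \frac{c}{Ks^{3/2}},
$$
*even if each training signal is perturbed by arbitrary noise of norm at most $\lambda$.*

The proof is in Appendix D.

## VI. Discussion

The $\ell_1$-criterion has spurious local minima under the assumptions most favourable to it: independent exactly sparse coefficients, an orthonormal or incoherent dictionary, and unlimited data. No general guarantee for $\ell_1$-descent on the whole dictionary can therefore be independent of the initialisation.

This is consistent with the positive results recalled in the introduction. Our minima are not sharp in the sense of [7], because the expected cost grows only quadratically along the support of the block. They do not affect the methods of [9], [10], because a single row of a block can descend once it is no longer coupled to the others.

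Several questions remain. Our theorems do not estimate the probability that a random initialisation falls into a trap, and it may be small in high dimension. We do not know whether stable blocks exist for $3\le n\le6$. The order $2^{20}$ in the middle range of $p$ is probably far from optimal, as is the sample size in Theorem V.2.

## Appendix A. Stability of the Blocks

### A. Proof of Theorem III.1

**The norm $f_p$.** Let $t\in\mathbb R^w$ have zero sum. If $|S|=M\ge1$, then
$$
\|(\mathbf 1+t)_S\|=\sqrt M+\frac{\sum_St_i}{\sqrt M}+\frac{\|t_S\|^2-(\sum_St_i)^2/M}{2\sqrt M}+O(\|t\|^3).
$$
Given $M$, the sum $\sum_St_i$ is centred, and
$$
\mathbb E\|t_S\|^2=\frac Mw\|t\|^2,\qquad \mathbb E\Big(\sum_St_i\Big)^2=\frac{M(w-M)}{w(w-1)}\|t\|^2.
$$
The quadratic term thus has conditional mean $\|t\|^2(M-1)/(2(w-1)\sqrt M)$. Using $\mathbb E[M\phi(M)]=pw\,\mathbb E\phi(1+M')$, we obtain
$$
f_p(\mathbf 1_w)=w\,\mathbb E(1+M')^{-1/2},\qquad
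\frac{f_p(\mathbf 1+t)}{f_p(\mathbf 1)}=1+\frac{1-\kappa}{2w}\|t\|^2+O(\|t\|^3). \tag{5}
$$

The number $Q$ is the mean of the decreasing function $(1+M')^{-1}$ under the binomial law reweighted by $(1+M')^{-1/2}$. These laws have monotone likelihood ratios in $p$, so $Q$ and $\kappa$ are non-increasing. Also $\kappa\le Q$, since $Q\le1$. Finally,
$$
\mathbb E\frac1{1+M'}\le\frac1{pw},\qquad
\mathbb E\frac1{(1+M')^2}\le\mathbb E\frac{2}{(1+M')(2+M')}\le\frac2{(pw)^2}.
$$
By Cauchy-Schwarz the numerator of $Q$ is at most $\sqrt2(pw)^{-3/2}$. By Jensen its denominator is at least $(1+pw)^{-1/2}$. This proves (4).

**Rigidity.** Put $O=W/\sqrt w$ and use the decomposition (3) at $A_*=O$. Write $\Delta_{ki}=t_{ki}O_{ki}$, where $t$ lives on the support and has zero row sums. Let $E=\Delta O^\top$. This matrix has zero diagonal, and $\|E\|^2=\|\Delta\|^2=\|t\|^2/w$.

If rows $k,l$ share the columns $i,j$, orthogonality gives $O_{ki}O_{li}=-O_{kj}O_{lj}$. Hence
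$$
E_{kl}E_{lk}=w^{-2}(t_{ki}-t_{kj})(t_{li}-t_{lj}).
$$
Summing over $k\ne l$, with $P$ the adjacency matrix of the opposition graph,
$$
w^2\operatorname{tr}E^2=\sum_i\Big(\sum_kt_{ki}\Big)^2-\|t\|^2-t^\top Pt.
$$
Since $t$ is orthogonal to the constants, $t^\top Pt\le\lambda_2\|t\|^2$. Therefore
$$
\operatorname{tr}E^2\ge-(1-\rho)\|E\|^2. \tag{6}
$$

**Conclusion.** Now let $E=(\Delta+\Delta')O^\top$, so that $A=(I+E)O$. The diagonal of $E$ still vanishes, and
$$
\|A^{-1}e_k\|=1+(E^2)_{kk}+\tfrac12\|Ee_k\|^2+O(\|E\|^3).
$$
All rows of $O$ have the same value $f_*$ of $f_p$. Combining (2), (5) and (6), there is $c>0$ such that
$$
\frac{F_p(A)}{f_*}\ge n+\Big(\rho-\frac\kappa2\Big)\|\Delta\|^2+c\|\Delta'\|-\mathcal R,
$$
where
$$
\mathcal R=O\big(\|\Delta\|^3+\|\Delta'\|(\|\Delta\|+\|\Delta'\|)\big). \tag{7}
$$
So $O$ is a strict local minimum. Since $\kappa\geq0$, the hypothesis forces $\rho>0$. The opposition graph is then connected, and so is the support of $O$. $\square$

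### B. Proof of Theorem III.2

We have $LL^\top=L^\top L=3I+J$ and $LJ=JL=4J$. Therefore
$$
L^{-1}=\tfrac13\big(L^\top-\tfrac14J\big),\qquad G:=L^{-\top}L^{-1}=\tfrac13\big(I-\tfrac1{16}J\big),\qquad g:=G_{kk}=\tfrac5{16}.
$$
Use (3) at $A_*=L$, so that $\Delta$ has zero row sums, and put $E=(\Delta+\Delta')L^{-1}$. Expanding $A^{-1}=L^{-1}(I+E)^{-1}$ gives
$$
\frac{\|A^{-1}e_k\|}{\sqrt g}=1-\frac{(GE)_{kk}}g+\frac{(E^\top GE)_{kk}+2(GE^2)_{kk}}{2g}-\frac{(GE)_{kk}^2}{2g^2}+O(\|E\|^3). \tag{8}
$$
By convexity and permutation invariance, $f_p(\mathbf 1_4+t)\ge f_p(\mathbf 1_4)$ whenever $t$ has zero sum. With (2), this yields
$$
f_p(a_k)\ge f_p(\mathbf 1_4)+(1-p)^4f_p(\delta'_k),
$$
where $\delta_k'$ is the $k$-th row of $\Delta'$.

**First order.** Since $GL^{-\top}=\frac19\big(L-\frac{19}{64}J\big)$, the linear terms of (8) sum to $\frac{19}{180}\sum_{k,j}\Delta'_{kj}$.

Each $\delta'_k$ has nine free entries. Averaging over their permutations, and using the first formula in (5) with Jensen's inequality,
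$$
\Big|\sum_j\Delta'_{kj}\Big|\le\frac{9f_p(\delta'_k)}{f_p(\mathbf 1_9)}\le\sqrt{1+8p}\,f_p(\delta'_k).
$$
Also $f_p(\mathbf 1_4)\le4$. The first order terms in our lower bound for $F_p(A)/(f_p(\mathbf 1_4)\sqrt g)$ are thus at least
$$
\Big(\frac{(1-p)^4}4-\frac{19}{180}\sqrt{1+8p}\Big)\sum_kf_p(\delta'_k).
$$
The bracket decreases with $p$ and exceeds $0.01$ at $p=1/9$.

**Second order.** Up to a remainder of the form (7), we may take $\Delta'=0$. Then $E=\Delta L^\top/3$ has zero diagonal and $E\mathbf 1=0$. Let $v=\Delta^\top\mathbf 1$, a vector with zero sum. Two distinct lines meet in exactly one point, so
$$
\|E\|^2=\tfrac13\|\Delta\|^2,\qquad\|E^\top\mathbf 1\|^2=\tfrac13\|v\|^2,\qquad\operatorname{tr}E^2=\tfrac19(\|v\|^2-\|\Delta\|^2).
$$
Moreover $(GE)_{kk}=-(E^\top\mathbf 1)_k/48$. Multiplied by $2g$, the sum of the quadratic terms of (8) equals
$$
\Big(\frac{\|\Delta\|^2}9-\frac{\|v\|^2}{144}\Big)+\frac2{27}\big(\|v\|^2-\|\Delta\|^2\big)-\frac{\|v\|^2}{2160}\ \ge\ \frac{\|\Delta\|^2}{27}.
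$$
The positive terms in $\|\Delta'\|$ and $\|\Delta\|^2$ dominate (7) near $L$. The incidence graph is connected, so $L$ is a stable block. $\square$

### C. Proof of Corollary IV.2

a) Let $O=(W_7/2)\oplus I$ and consider $e^\Omega O$ with $\Omega$ skew-symmetric. Split $\Omega O=\Delta+\Delta'$ as in (3). If $\Delta'=0$, then $\Delta$ is confined to the first block. There (6) and $\operatorname{tr}\Omega^2=-\|\Omega\|^2$ force $\Omega=0$.

By linearity, $\|\Delta'\|\ge c\|\Omega\|$ for some $c>0$. By convexity and symmetry, $\Delta$ does not decrease $f_p$ on any row. By (2), the cost increases by at least $c(1-p)^4\|\Omega\|-O(\|\Omega\|^2)$.

b) Take a matrix of Theorem IV.1 with $w>2/p^2$, so that $\kappa<\rho$, and consider $(W/\sqrt w)\oplus I$. For $E$ with zero diagonal,
$$
-\log|\det(I+E)|=\tfrac12\operatorname{tr}E^2+O(\|E\|^3).
$$
By (2), (5) and (6), $V_p$ increases by at least $\frac12(\rho-\kappa)\|\Delta\|^2+c\|\Delta'\|-\mathcal R$. This minimum is not global, since its value is positive while $V_p(I)=0$. $\square$

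## Appendix B. Proof of Theorem IV.1

Let $m=2r+3$, $V=\mathbb F_2^m$ and $w=|V|$. The vertices of the $w$-dimensional cube are the functions $x:V\to\mathbb F_2$, which we identify with their supports. Let $R_j$ be the space of polynomial functions of degree at most $j$. We use two standard facts about these Reed-Muller codes [18, Ch. 13]: their minimum weight is $2^{m-j}$, and $R_j^\perp=R_{m-j-1}$.

An element $g\in V$ acts by $(gx)(v)=x(v+g)$. The derivative $D_gx:=x+gx$ lowers the degree, and $D_gD_g=0$.

### A. A Group Acting Freely on the Cube

We need a linear map $\beta:V\to R_{r+1}/R_r$ such that, for every $g\ne0$ and $b\in\beta(g)$, the derivative $D_gb$ has degree exactly $r$.

For $r\ge2$, choose $\beta$ uniformly at random. For fixed $g\neq0$, the map induced by $D_g$ from $R_{r+1}/R_r$ to $R_r/R_{r-1}$ has rank $\binom{m-1}r\ge m$, as one sees by taking $g$ as a basis vector. A union bound over the $2^m-1$ values of $g$ shows that a suitable $\beta$ exists.

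For $r=1$, take
$$
\beta(g)=\sum_{i\in\mathbb Z_5}g_iv_iv_{i+1}+g_1v_2v_3+R_1.
$$
The linear part of the derivative vanishes only if
$$
g_5=g_1g_2,\quad g_4=g_5g_1,\quad g_3=g_4g_5,\quad g_2=g_3g_4+g_1g_2,\quad g_1=g_2g_3+g_1g_3.
$$
If $g_1=0$, the first four equations give $g=0$. If $g_1=1$, the first three give $g_2=g_3=g_4=g_5$, and the last reads $1=0$.

Let $\Gamma$ be the set of cube automorphisms
$$
x\mapsto gx+b,\qquad g\in V,\ b\in\beta(g).
$$
It is a group of order $|V||R_r|$, since $V$ acts trivially on $R_{r+1}/R_r$. It preserves the parity of the weight, and it permutes the $w$ edge directions transitively.

Every non-identity element moves every vertex by at least $8$. If $g=0$, the displacement is a nonzero word of $R_r$. If $g\ne0$, the displacement $e=D_gx+b$ satisfies $D_ge=D_gb\in R_r\setminus\{0\}$, so $e$ has weight at least $2^{m-r-1}\ge8$.

### B. Signs

Consider the real Clifford algebra with anticommuting generators $\gamma_v$, $v\in V$, satisfying $\gamma_v^2=1$. For $x\subset V$, let $\gamma_x$ be the product of the corresponding generators in lexicographic order. We take these products as an orthonormal basis. Left multiplication by $\sum_v\gamma_v$ is a symmetric operator $\mathsf D$. It is a signed adjacency matrix of the cube, and $\mathsf D^2=wI$.

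For $I\subset\{1,\dots,m\}$ with $|I|\le r+1$, let
$$
Z_I=\{v\in V:\ v_i=1\text{ for all }i\in I\}.
$$
These sets form a basis of $R_{r+1}$. Their sizes are multiples of four and their pairwise intersections have even size. Hence the $\gamma_{Z_I}$ are commuting involutions. They generate a group containing exactly one lift $\tilde b=\pm\gamma_b$ of each $b\in R_{r+1}$.

This group is invariant under the algebra automorphisms $\gamma_v\mapsto\gamma_{v+g}$. It suffices to check this for $g=e_i$.

- If $i\notin I$, translation permutes $Z_I$ by an even number of transpositions, so it fixes $\gamma_{Z_I}$.
- If $i\in I$, translation maps $Z_I$ in an order-preserving way onto $Z'=Z_{I\setminus\{i\}}\setminus Z_I$. Sorting the factors of $\gamma_{Z'}\gamma_{Z_I}$ amounts to permuting the coordinates of a binary cube of dimension at least three, which is an even permutation of its points. Thus $\gamma_{Z'}=\gamma_{Z_{I\setminus\{i\}}}\gamma_{Z_I}$ lies in the group.

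Consequently the maps $\gamma\mapsto g(\gamma)\tilde b$ define a representation of $\Gamma$ by signed permutation matrices, lifting its action on the cube. They commute with $\mathsf D$.

Since the action is free, the normalised signed orbit sums form an orthonormal basis of the invariant subspace. The $w$ neighbours of a vertex lie in distinct orbits. In this basis, $\mathsf D$ is therefore a signed adjacency matrix of the $w$-regular bipartite quotient graph:
$$
\mathsf D=\begin{pmatrix}0&W\\W^\top&0\end{pmatrix},\qquad WW^\top=wI.
$$
The order of $W$ is $2^{w-1}/|\Gamma|$. For $r=1$ this is $2^{31}/2^{11}=2^{20}$.

### C. Rigidity

Two vertices in one orbit cannot both lie within distance two of a given vertex. Hence $W$ is thin, and the four-cycles of the quotient are exactly the images of the squares of the cube.

An eigenfunction of the opposition graph with zero mean thus lifts to a $\Gamma$-invariant function $t$ on the edges of the cube, with zero mean and the same eigenvalue for the sum over opposite edges. On the edges of direction $v$, expand $t$ in the characters $x\mapsto(-1)^{|x\cap U|}$, where $U\subset V\setminus\{v\}$. Summing over opposite edges multiplies such a character by $w-1-2|U|$.

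The coefficient of $U=\emptyset$ does not depend on $v$, by transitivity, so it vanishes. Invariance under the translations by $R_r$ forces every other $U$ that occurs to lie in $R_r^\perp$, whence $|U|\ge2^{r+1}$. Thus $\lambda_2\le w-1-2^{r+2}$, and
$$
\rho\ge2^{r+2}/w=\sqrt{2/w}.\qquad\square
$$

## Appendix C. Proof of Theorem V.1

Fix a stable block $A_*$ of order $n$, taken from the table, or from Theorem IV.1 with $w>\max(2/p^2,4/\varepsilon^2)$ for the last assertion. Choose a small closed ball $\mathcal B$ around $A_*$ in its slice, with the following properties:

- all its elements are invertible, with entries bounded away from zero on the support of $A_*$;
- $F_p>F_p(A_*)$ on its boundary.

In particular $\min_{\mathcal B}F_p>n$. Constants may depend on $p$ and $\mathcal B$.

### A. Probability Estimates

Let $x_\nu$ denote the columns of $X_0$. We use the following standard consequences of the subgaussian Hoeffding inequality and a net of the sphere [20, Ch. 2 and 4]. Fix $\theta>0$, a set $\mathcal J$ of sample indices and numbers $\sigma_\nu\in[-1,1]$. Except with probability $e^{C_\theta K-c_\theta N}$,
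$$
\sup_{\|\delta\|=1}\Big|\sum_{\nu\in\mathcal J}\big(|\langle\delta,x_\nu\rangle|-\mathbb E|\langle\delta,x\rangle|\big)\Big|\le\theta N,\qquad
\Big\|\sum_\nu\sigma_\nu x_\nu\Big\|\le\theta N. \tag{9}
$$
The same holds for any subset of the coordinates. In particular,
$$
\hat f(a):=\frac{\|aX_0\|_1}{Np\sqrt{2/\pi}}
$$
is as close as we wish to $f_p$, uniformly on the unit sphere.

We also claim that, for all sets $B$ of at most $n$ indices, all $a$ supported on $B$ and all $\delta$ supported outside $B$,
$$
\hat f(a+\delta)\ge\hat f(a)+\tfrac14(1-p)^n\|\delta\|. \tag{10}
$$
Condition on the rows of $X_0$ indexed by $B$, and let $\mathcal J$ index the samples vanishing on $B$. Except with probability $e^{-cN}$, we have $|\mathcal J|\ge(1-p)^nN/2$. With $\sigma_\nu=\operatorname{sign}\langle a,x_\nu\rangle$, convexity gives
$$
\|(a+\delta)X_0\|_1-\|aX_0\|_1\ge\sum_{\nu\in\mathcal J}|\langle\delta,x_\nu\rangle|+\Big\langle\delta,\sum_\nu\sigma_\nu x_\nu\Big\rangle.
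$$
As $a$ varies, the pattern $(\sigma_\nu)$ takes at most $(2N+1)^n$ values, the maximal number of faces of an arrangement of $N$ hyperplanes in $\mathbb R^n$ being at most this. These values depend only on the conditioned rows.

Apply (9) to the remaining rows, with a union bound over the patterns and the sets $B$. Since $\mathbb E|\langle\delta,x\rangle|\ge p\sqrt{2/\pi}\|\delta\|$, a small $\theta$ gives (10). For $N\ge CK$ the total failure probability is at most $e^{-cN}$.

### B. Construction of the Traps

Let $\hat F(A)$ be the cost (1) divided by $Np\sqrt{2/\pi}$. Fix a partition counted by $\Pi_n(K)$. Consider the block-diagonal matrices $A$ with blocks $A_B\in\mathcal B$, and with entry $1$ on each singleton.

For such $A$, the cost $\hat F(A)$ is a sum of one term per block and constant terms for the singletons. The Gram matrix of a block of $\Phi_0$ is within $\sqrt n\,\mu_2(\Phi_0)$ of the identity. If $\theta$ and $c$ are small, each block term is therefore uniformly close to $F_p$, on $\mathcal B$ and at the identity. Its minimum over $\mathcal B$ is then strictly below its minimum on the boundary, and strictly above its value at the identity.

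Now add a matrix $\Delta'$ which vanishes on the diagonal blocks and on the singletons' diagonal entries. Let $\delta'_l$ be its rows. Put $M_0=\Phi_0^\top\Phi_0-I$, and let $\Lambda$ be diagonal with the bounded entries $\hat f(a_k)/\|\Phi_0A^{-1}e_k\|$. The first variation of $\sum_k\hat f(a_k)\|\Phi_0(A+\Delta')^{-1}e_k\|$ is
$$
-\operatorname{tr}\big(\Lambda A^{-\top}(I+M_0)A^{-1}\Delta'A^{-1}\big).
$$
The term containing $I$ vanishes by the block structure. The other term equals
$$
-\sum_l\delta'_l\,A^{-1}\Lambda A^{-\top}M_0A^{-1}e_l.
$$
It is bounded in modulus by $C\mu_2(\Phi_0)\sum_l\|\delta'_l\|$, because $\|M_0A^{-1}e_l\|\le\mu_2(\Phi_0)\|A^{-1}e_l\|_1$. Together with (10), this gives for small $c$
$$
\hat F(A+\Delta')\ge\hat F(A)+c'\sum_l\|\delta'_l\|\qquad\text{whenever }\|\Delta'\|\le\eta. \tag{11}
$$
Here $c'>0$, and the radius $\eta>0$ may depend on $K$ but is uniform in $A$ by compactness.

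These matrices $A+\Delta'$ parameterise a compact neighbourhood in $\mathcal D$. On its boundary, either some $A_B$ is on the boundary of $\mathcal B$, or $\|\Delta'\|=\eta$. By (11) and the properties of the block terms, it is a spurious trap.

For small $\eta$, the partition is recovered from the large entries of $A+\Delta'$, because the support of $A_*$ is connected. Different partitions therefore give inequivalent traps. Finally, $\Phi_0^\top\Phi_0u$ differs from $u$ by at most $\mu_2(\Phi_0)\|u\|$ in each coordinate. The correlations are thus as close as we wish to those of the block $A_*$, which proves the stated bounds. $\square$

With $f_p$ in place of $\hat f$, and (2) in place of (10), the same argument applies to the expected cost.

## Appendix D. Proof of Theorem V.2

All constants in this appendix are absolute. Fix a small ball $\mathcal B$ around $L$ as in Appendix C, using Theorem III.2 with $p=0$. Fix a partition counted by $\Pi_{13}(K)$, and regard singletons as blocks of size one.

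### A. The Neighbourhood

Take $A$ block-diagonal as in Appendix C, and rescale its rows so that $\Psi=\Phi_0A^{-1}$ has unit columns. Then
$$
y=\Phi_0x=\Psi z,\qquad z=Ax.
$$
Let $H$ have columns $H_k$ orthogonal to the span of the true atoms in the block of $k$, with $\max_k\|H_k\|\le c_1/s$. Normalising the columns of $\Psi'=\Psi+H$ gives a dictionary $\Phi$. These dictionaries form a compact neighbourhood $\mathcal T\subset\mathcal D$, parameterised by the blocks in $\mathcal B$ and by $H$.

Columns of $\Psi'$ in different blocks have inner products bounded in modulus by
$$
\mu':=C\big(\mu(\Phi_0)+c_1/s\big).
$$
We can make $s\mu'$ and $s/K$ as small as we wish by choosing $c_1$ and $c$.

Let $T$ be the union of the blocks which meet $S$, so that $|T|\le13s$. The diagonal blocks of $G_T=\Psi_T'^\top\Psi'_T$ are uniformly well conditioned, and the rest has operator norm at most $13s\mu'$. Hence the eigenvalues of $G_T$ lie between two positive constants. Write $P_T$ for the orthogonal projection onto the span of $\Psi'_T$.

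### B. A Dual Certificate

For $\tau>0$ define
$$
c_\tau(y,\Phi):=\min_\xi\ \|\xi\|_1+\tau\|y-\Phi\xi\|\ \le\ \mathcal C_1(\Phi|y).
$$
If $\|u\|\le\tau$ and $\|\Phi^\top u\|_\infty\le1$, then $c_\tau(y,\Phi)\ge\langle u,y\rangle$.

We add a transverse term to the certificate of Fuchs [19]. Let $v$ be the unit vector along $(I-P_T)Hz$, or zero if that vector vanishes, and put
$$
u_0=\Psi'_TG_T^{-1}\operatorname{sign}(z_T),\qquad u=u_0-\tfrac12v.
$$
Then $\Psi_T'^\top u=\operatorname{sign}(z_T)$. For $k\notin T$,
$$
|\langle\psi'_k,u\rangle|\le Cs\mu'+\tfrac12\|\psi'_k\|\le1.
$$
Also $\|u\|\le\tau:=C\sqrt s$. Normalisation only shortens the columns of $\Psi'$, so $u$ is admissible for $\Phi$. Since $y=\Psi'z-Hz$,
$$
c_\tau(y,\Phi)\ge\|z\|_1-\langle u_0,Hz\rangle+\tfrac12\|(I-P_T)Hz\|. \tag{12}
$$
If $H=0$, this shows that $c_\tau(y,\Phi)=\mathcal C_1(\Phi|y)=\|z\|_1$.

**The loss term.** Write $u_0=\sum_Bu_B$, where $u_B$ is obtained by keeping only the signs in block $B$. Given $S$, the signs of the blocks of $x$ can be flipped independently without changing its law. Hence
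$$
\mathbb E\langle u_0,Hz\rangle=\sum_B\mathbb E\langle u_B,H_Bz_B\rangle.
$$
The vector $u_B$ is orthogonal to the columns of $\Psi'_{T\setminus B}$. It therefore has the form $(I-P_{T\setminus B})\Psi'_B\zeta$ with $\|\zeta\|\le C$. We have
$$
\|P_{T\setminus B}\Psi'_B\zeta\|\le C\mu'\sqrt s,\qquad
\langle\Psi'_B\zeta,H_Bz_B\rangle=\langle H_B\zeta,H_Bz_B\rangle.
$$
Thus $|\langle u_B,H_Bz_B\rangle|\le C\mu'\sqrt s\,\|H_Bz_B\|$. Since $\mathbb E|z_k|\le Cs/K$,
$$
|\mathbb E\langle u_0,Hz\rangle|\le C\,s\mu'\,\frac{\sqrt s}K\sum_k\|H_k\|. \tag{13}
$$

**The gain term.** Put $h_j=HAe_j$, so that $Hz=\sum_{j\in S}x_jh_j$. A centred Gaussian vector $Z$ satisfies $\mathbb E\|Z\|\ge\sqrt{2/\pi}\,(\mathbb E\|Z\|^2)^{1/2}$. By this and Cauchy-Schwarz,
$$
\mathbb E\big[\|(I-P_T)Hz\|\ \big|\ S\big]\ge\sqrt{\frac2{\pi s}}\sum_{j\in S}\|(I-P_T)h_j\|.
$$
We have $\|P_Th_j\|^2\le C\|\Psi_T'^\top h_j\|^2$. The block $B$ containing $j$ contributes
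$$
\|\Psi_B'^\top h_j\|^2=\|H_B^\top h_j\|^2\le Cc_1^2\|h_j\|^2.
$$
Given $j\in S$, any other block belongs to $T$ with probability at most $13s/K$. By Gershgorin's theorem, $\|\Psi'\|_{\rm op}^2\le C+K\mu'$. Therefore
$$
\mathbb E\big[\|P_Th_j\|^2\ \big|\ j\in S\big]\le C\big(c_1^2+s/K+s\mu'\big)\|h_j\|^2\le\tfrac14\|h_j\|^2.
$$
The blocks of $A$ are well conditioned, so $\sum_j\|h_j\|\ge C^{-1}\sum_k\|H_k\|$. The expected gain in (12) is thus at least a constant times $(\sqrt s/K)\sum_k\|H_k\|$. For small $s\mu'$ it dominates (13), and
$$
\mathbb E\,c_\tau(y,\Phi)\ge\mathbb E\|z\|_1+c_2\frac{\sqrt s}K\sum_k\|H_k\|. \tag{14}
$$

### C. The Barrier

For $a$ supported on one block, considering the supports which meet this block in a single index gives
$$
\mathbb E|\langle a,x\rangle|=\frac sK\sqrt{\frac2\pi}\,\|a\|_1\big(1+O(s/K)\big).
$$
The contribution of a block of size $13$ to $\mathbb E\|z\|_1$, divided by $(s/K)\sqrt{2/\pi}$, is therefore uniformly close to $F_0$ on $\mathcal B$.

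Let $\Phi_*\in\mathcal T$ have $H=0$, with each block minimising its contribution. On the boundary of $\mathcal T$, either some block lies on the boundary of $\mathcal B$, or some $\|H_k\|$ equals $c_1/s$. By (14), there is $b=c_3/(K\sqrt s)$ such that
$$
\mathbb E\,c_\tau(y,\Phi)\ge\mathbb E\,c_\tau(y,\Phi_*)+b\qquad\text{on the boundary of }\mathcal T. \tag{15}
$$
Since $\min_{\mathcal B}F_0>13$, we may also assume that
$$
\mathbb E\,c_\tau(y,\Phi)\ge\mathbb E\,c_\tau(y,\Phi_0)+b\qquad\text{throughout }\mathcal T. \tag{16}
$$
At $\Phi_*$ and at $\Phi_0$, the functions $c_\tau$ and $\mathcal C_1$ agree on every sample. For $\Phi_0$ this follows from the same certificate with singleton blocks.

### D. Finite Samples and Noise

We have $0\le c_\tau(y,\Phi)\le\tau\|y\|\le2\tau\|x\|$, so $c_\tau(y,\Phi)$ has subgaussian norm $O(s)$. Comparing minimisers gives
$$
|c_\tau(y,\Phi)-c_\tau(y,\tilde\Phi)|\le\tau^2\|y\|\max_k\|\varphi_k-\tilde\varphi_k\|.
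$$
In this metric, $\mathcal D$ has a $K^{-5}$-net with at most $e^{CdK\log K}$ points. Except with probability $e^{-N}$, the empirical mean of $\|y\|$ is $O(\sqrt s)$, so the discretisation error is negligible compared with $b$.

By Hoeffding's inequality and a union bound, the empirical mean of $c_\tau(y,\Phi)$ is within $b/4$ of its expectation for all $\Phi\in\mathcal D$, except with probability
$$
e^{-N}+\exp\big(CdK\log K-c_4N/(K^2s^3)\big).
$$
For the stated $N$ this is bounded as claimed. The event does not depend on the partition.

Since $\mathcal C_1\ge c_\tau$ everywhere, with equality at $\Phi_*$ and $\Phi_0$, inequalities (15) and (16) show that $\mathcal T$ is a spurious trap, with margin $b/2$ per sample.

An atom in a block of size $13$ has correlations close to $3/\sqrt{45}$ or $-1/\sqrt{45}$ with the true atoms of that block, and correlations $O(\mu')$ with the others. This proves the bound $1/2$. It also identifies the partition, so the traps are inequivalent.

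Finally, let $\|e\|\le\lambda$. Using $t^2/(2\lambda)\ge\tau t-\lambda\tau^2/2$,
$$
c_\tau(y,\Phi)-\lambda\tau-\frac{\lambda\tau^2}2\ \le\ \min_\xi\Big(\|\xi\|_1+\frac{\|y+e-\Phi\xi\|^2}{2\lambda}\Big)\ \le\ \mathcal C_1(\Phi|y)+\frac\lambda2.
$$
The errors are $O(\lambda s)$. Their sum is below $b/4$ when $\lambda\le c/(Ks^{3/2})$, so the same comparisons hold for the penalised cost. $\square$
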